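\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{M_{inv}(d,\Z)}

\begin{document}

\title[Proximal semigroups on tori]{Proximal semigroups on tori:
an elementary proof of the ID-property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toral endomorphism, ID-property, proximal and expanding
element, strong irreducibility, torsion point}

\begin{abstract}
Let $\Gamma$ be a semigroup of nonsingular $d\times d$ integer
matrices, $d>1,$ which is strongly irreducible on $\R^d$ and has a
proximal and expanding element. By a theorem of Guivarc'h and Urban,
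the infinite $\Gamma$-invariant subsets of $\T^d$ are dense. We give a
short, self-contained proof based on linear algebra and compactness.
It needs no random walks, no structure theory of algebraic groups and
no minimal sets, and it makes no distinction between rational and
irrational limit points.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{introduction}

Furstenberg \cite{F} discovered in 1967 that an infinite closed subset
of $\R/\Z$ which is stable under multiplication by two multiplicatively
independent integers is the whole circle. Berend \cite{B} determined
which commutative semigroups of endomorphisms of $\T^d=\R^d/\Z^d$ behave
in this way. In his terminology, a semigroup $\Gamma$ has the
\textit{ID-property} if all its infinite invariant sets are dense. Here
and below, $\Sigma$ is \textit{invariant} if $g\Sigma\subset\Sigma$ for
each $g\in\Gamma.$

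The non-commutative case, raised by Margulis \cite{Ma}, was treated by
Muchnik \cite{Mu} and by Guivarc'h and Starkov \cite{GS}, the latter
building on work of Conze and Guivarc'h \cite{CG00,CG01}. Guivarc'h and
Urban \cite{GU} then gave a proof by random walks for proximal
sub-semigroups of $\m=GL(d,\R)\cap M(d,\Z).$ Much finer information,
on stationary measures and equidistribution, was later obtained by
Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, Benoist and Quint
\cite{BQ}, and He and de Saxc\'e \cite{HS}, by considerably deeper
methods. Recently Frisch and Vigdorovich \cite{FV} found a short proof
of the classification of stationary measures for $SL(d,\Z).$ Their
argument uses unipotent elements, and for general strongly irreducible
groups they rely on the results of He and de Saxc\'e. So do Kra and
Schmieding \cite{KS} in their study of the images of infinite compact
subsets of $\T^d.$

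The purpose of this paper is to prove the main theorem of \cite{GU} by
elementary means. We first recall the notions which it involves. A
matrix $\gamma\in GL(d,\R)$ is \textit{proximal} if, counting
multiplicities, it has exactly one eigenvalue of maximal modulus. This
eigenvalue, which is real, and its eigenvectors are called
\textit{dominant}. The matrix is \textit{expanding} if its spectral
radius exceeds $1.$ A semigroup is \textit{strongly irreducible} if it
leaves invariant no finite union of nonzero proper subspaces of $\R^d.$

\begin{theorem}[{\cite[Theorem 1.1]{GU}}]\label{main}
Let $d>1,$ and let $\Gamma\subset\m$ be a strongly irreducible semigroup
with a proximal and expanding element. Then each infinite
$\Gamma$-invariant subset of $\T^d$ is dense in $\T^d.$
\end{theorem}

Like the proofs in \cite{F}, \cite{B} and \cite{GU}, ours begins with
sets which accumulate at $0.$ For these we have the following statement,
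where $\R_+=(0,\infty).$

\begin{theorem}\label{tool}
Let $d>1,$ let $\Gamma\subset GL(d,\R)$ be a strongly irreducible
semigroup, and let $v$ be a dominant eigenvector of a proximal and
expanding element of $\Gamma.$ Then $\Gamma$ has a finitely generated
sub-semigroup $\Gamma_0$ with the following property. If $N>0$ is an
even integer, and $Y\subset\R^d$ is a closed set which has $0$ as a
limit point and satisfies
\begin{equation}\label{powers}
g^NY\subset Y\quad\text{for all }g\in\Gamma_0,
\end{equation}
then $Y$ contains one of the half-lines $\R_+v,$ $-\R_+v.$
\end{theorem}

Three observations account for the brevity of the proof.

The first is that the half-line comes from a single matrix coefficient
$c(g),$ the component of $gv$ along $v.$ For example, if $d=2$ and the
proximal element $\gamma$ has eigenvalues $\lambda>|\lambda'|,$ then for
suitable $g,h\in\Gamma$ we have
$c(g\gamma^nh)=A\lambda^n+B\lambda'^n$ with $AB\neq0.$ These numbers
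visibly take infinitely many values modulo powers of $\lambda,$ and
nothing more is needed. This replaces the route taken in
\cite[Sect.~4, 5]{GU} through a cohomological equation, martingale
convergence and equicontinuous Markov operators.

The second is that \eqref{powers} involves only $N$-th powers. They can
be made congruent to the identity modulo a given large prime, so we
never have to show that strong irreducibility passes to a sub-semigroup.
In \cite{GU} this requires the structure theory of reductive groups.

The third concerns the passage to an arbitrary infinite closed invariant
set $\Sigma.$ We follow Boshernitzan's proof \cite{Bo} of Furstenberg's
theorem (see also \cite[Sect.~4]{Man}), in which torsion points are
added one at a time to a configuration contained in $\Sigma.$ That proof
uses a difference set $X-X$ at each stage. It must therefore keep $X$
infinite, and rational limit points have to be treated separately. We
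use $\Sigma-X$ instead, where $X$ consists of limit points of $\Sigma.$
Then it is enough that $X$ be nonempty, and the case distinction
disappears.

Several ingredients are borrowed. Lemma \ref{escape} is standard; see
\cite{CG00} and \cite[Lemma 2.2]{GU}. Magnifying a set near $0$ by the
powers of a proximal element is the idea of
\cite[Proposition 2.2]{CG00} and \cite[Proposition 4.1]{GU}.
Proposition \ref{finite}(b) is a variant of the well-known
non-arithmeticity of dominant eigenvalues \cite{CG01},
\cite[Corollary 4.8]{GU}, and the asymptotics of products involving
$\gamma^n$ is a familiar device in that subject \cite{D,BQbook}. The
coefficients $c(g)$ also occur in the proof of \cite[Lemma 21]{ABP},
where they are shown to form an infinite set. No result of these papers
is assumed below. We do not recover the random walk theorem
\cite[Theorem 1.3]{GU}, nor the more general criterion of \cite{Mu}.

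We use four textbook facts: algebraic subsets of $\R^d$ satisfy the
descending chain condition; a nonempty closed sub-semigroup of a compact
group is a subgroup; a closed subgroup of a torus is a finite union of
cosets of a subtorus; and trigonometric polynomials are dense in
$C(\T^d).$

In Sect.~\ref{preliminaries} we construct $\Gamma_0.$ Theorem \ref{tool}
is proved in Sect.~\ref{asymptotic}, and Theorem \ref{main} in
Sect.~\ref{proof}.

\section{Proximality, irreducibility and matrix
coefficients}\label{preliminaries}

In this section and the next, $V=\R^d$ with $d>1,$ and
$\Gamma\subset GL(V)$ is a strongly irreducible semigroup. We fix a
proximal and expanding $\gamma\in\Gamma$ with dominant eigenvector $v.$
After squaring $\gamma,$ we may assume that its dominant eigenvalue
$\lambda$ is greater than $1.$ Let $f$ be the linear form which vanishes
on the $\gamma$-invariant hyperplane complementary to $\R v$ and
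satisfies $f(v)=1.$ Then
\begin{equation}\label{limit}
\lim_n\lambda^{-n}\gamma^n=\Pi,\quad\text{where}\quad\Pi x=f(x)v.
\end{equation}
For $g\in\Gamma$ we put
\begin{equation*}
c(g)=f(gv).
\end{equation*}
In particular, $c(\gamma)=\lambda.$

\begin{proposition}\label{finite}
There is a finitely generated semigroup $\Gamma_0\subset\Gamma,$
containing $\gamma,$ such that:
\begin{itemize}
\item[(a)] for every nonzero $w\in V,$ some $g\in\Gamma_0$ satisfies
$c(g)\neq0$ and $f(gw)\neq0;$
\item[(b)] the number $\lambda^{-1}$ and the nonzero numbers $|c(g)|,$
$g\in\Gamma_0,$ generate a dense multiplicative sub-semigroup of $\R_+.$
\end{itemize}
\end{proposition}

Strong irreducibility will be used only through the following lemma.

\begin{lemma}\label{escape}
If $x\in V$ is nonzero and $U$ is a finite union of proper subspaces of
$V,$ then $gx\notin U$ for some $g\in\Gamma.$ The same holds for the
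transposed semigroup $\Gamma^t$ acting on $V^*.$
\end{lemma}

\begin{proof}
The set $U_0=\bigcap_{g\in\Gamma}g^{-1}U$ is $\Gamma$-invariant. By the
descending chain condition, finitely many $g$ suffice in this
intersection, so $U_0$ is a finite union of proper subspaces. Strong
irreducibility gives $U_0\subset\{0\},$ hence $x\notin U_0.$

It remains to check that $\Gamma^t$ is strongly irreducible. If it left
invariant a finite union of nonzero proper subspaces of $V^*,$ its
elements, being invertible, would permute those of largest dimension.
Then $\Gamma$ would permute their annihilators in $V,$ which is
impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $w\neq0.$ Lemma \ref{escape}, applied to $f\in V^*$ and
$U=v^\perp\cup w^\perp,$ gives $g\in\Gamma$ with $c(g)\neq0$ and
$f(gw)\neq0.$ Thus the forms $f\circ g$ with $c(g)\neq0$ have no common
nonzero root, and we can extract from them a basis
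$f\circ g_1,\ldots,f\circ g_d$ of $V^*.$ Since $d>1,$ the lemma also
gives $h\in\Gamma$ with
\begin{equation*}
hv\notin\R v\cup\ker f.
\end{equation*}
Let $\Gamma_0$ be generated by $\gamma,h,g_1,\ldots,g_d.$ Then (a) holds,
with $g$ one of the $g_i.$

By \eqref{limit}, the vectors $w_n=\lambda^{-n}\gamma^nhv$ converge to
$c(h)v.$ None of them equals this limit, because $hv\notin\R v$ and
$\gamma^{-n}$ preserves $\R v.$ So the sequence $w_n$ takes infinitely
many values, and for some $i$ so does its coordinate
\begin{equation*}
f(g_iw_n)=\lambda^{-n}c(g_i\gamma^nh).
\end{equation*}
This coordinate converges to $c(g_i)c(h)\neq0.$ Therefore the numbers
$\log|c(g_i\gamma^nh)|,$ which are defined for large $n,$ have infinitely
many distinct images in the circle $\R/(\log\lambda)\Z.$ The closed
semigroup generated by these images is an infinite closed subgroup, hence
the whole circle. Since the semigroup in (b) contains both $\lambda$ and
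$\lambda^{-1},$ it is dense in $\R_+.$
\end{proof}

\section{Invariant sets near the origin}\label{asymptotic}

From now on $\Gamma_0$ is the semigroup given by Proposition
\ref{finite}.

\begin{proof}[Proof of Theorem \ref{tool}]
Put $\rho=\lambda^N$ and
\begin{equation*}
Z=\bigcap_{j\geq1}\overline{\bigcup_{k\geq j}\rho^kY}.
\end{equation*}
In other words, $Z$ consists of the limits of convergent sequences
$\rho^{k_n}y_n,$ where $y_n\in Y$ and the integers $k_n$ tend to
$+\infty.$ The set $Z$ is closed, $\rho Z=Z,$ and $g^NZ\subset Z$ for
$g\in\Gamma_0.$ It contains a vector $w\neq0$: take nonzero $y_n\in Y$
tending to $0,$ choose $k_n$ so that $1\leq\|\rho^{k_n}y_n\|<\rho,$ and
pass to a convergent subsequence. Moreover,
\begin{equation}\label{back}
\Pi Z\subset Y.
\end{equation}
Indeed, if $\rho^{k_n}y_n\to z,$ then by \eqref{limit} the points
\begin{equation*}
\gamma^{Nk_n}y_n=(\lambda^{-1}\gamma)^{Nk_n}(\rho^{k_n}y_n)
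\end{equation*}
of $Y$ converge to $\Pi z.$

Let $g\in\Gamma_0.$ The maps
$\rho^{-n}(\gamma^ng)^N=(\lambda^{-n}\gamma^ng)^N$ send $Z$ into itself,
hence so does their limit $(\Pi g)^N.$ Explicitly,
\begin{equation}\label{rankone}
c(g)^{N-1}f(gz)\,v\in Z\qquad(z\in Z,\ g\in\Gamma_0).
\end{equation}
Consider the closed set $S=\{s\in\R:sv\in Z\}.$ By \eqref{rankone} with
$z=w$ and Proposition \ref{finite}(a), it contains some $t\neq0.$ By
\eqref{rankone} with $z=sv,$ it is stable under multiplication by
$c(g)^N=|c(g)|^N$ for each $g\in\Gamma_0.$ It is also stable under
multiplication by $\lambda^{-N}.$ Since $s\mapsto s^N$ is an automorphism
of the topological group $\R_+,$ Proposition \ref{finite}(b) gives
$S\supset t\R_+.$ Finally $\Pi v=v,$ so \eqref{back} yields
$Y\supset t\R_+v.$
\end{proof}

The next corollary is a restatement of \cite[Theorem 1.2]{GU}. It is not
needed for Theorem \ref{main}.

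\begin{corollary}
Let $Y=-Y$ be a closed $\Gamma$-invariant subset of $V$ having $0$ as a
limit point. Then $Y$ contains the dominant eigenline of every proximal
element of $\Gamma,$ and hence every limit of such lines.
\end{corollary}

\begin{proof}
Theorem \ref{tool} with $N=2$ gives $Y\supset\R v.$ Let $g\in\Gamma$ be
proximal. By Lemma \ref{escape} we can choose $u\in\Gamma$ with $uv$
outside the $g$-invariant hyperplane complementary to the dominant
eigenline. The lines $\R g^nuv\subset Y$ converge to that eigenline.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We now assume that $\Gamma\subset\m,$ and keep the notation $v,$
$\Gamma_0.$ Let $p:\R^d\to\T^d$ be the quotient map and put
\begin{equation*}
T=\overline{p(\R v)}.
\end{equation*}
This closed connected subgroup of $\T^d$ is a subtorus. We shall show
that an infinite closed invariant set contains a translate of $T,$ and
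then move this translate by $\Gamma.$

\subsection{Sets which accumulate at $0$}

\begin{lemma}\label{zero}
Let $N>0$ be even. If a closed set $Y\subset\T^d$ has $0$ as a limit
point and satisfies $g^NY\subset Y$ for all $g\in\Gamma_0,$ then
$Y\supset T.$
\end{lemma}

\begin{proof}
By Theorem \ref{tool} applied to $p^{-1}(Y),$ the set $Y$ contains the
closure of $p(\R_+v)$ or of $p(-\R_+v).$ Each of these closures is a
closed sub-semigroup of $\T^d,$ hence a subgroup, hence equal to $T.$
\end{proof}

\subsection{Arbitrary infinite invariant sets}

Let $\Sigma\subset\T^d$ be infinite and $\Gamma$-invariant. Passing to
its closure, we may assume that it is closed. The set
$\Sigma'\subset\Sigma$ of its limit points is nonempty and compact. It is
also $\Gamma$-invariant, since the elements of $\Gamma$ act on $\T^d$ by
local homeomorphisms.

\begin{proposition}\label{translate}
There is $x\in\T^d$ such that $x+T\subset\Sigma.$
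\end{proposition}

\begin{proof}
Let $m$ be a prime which does not divide the determinant of any of the
finitely many generators of $\Gamma_0,$ and put $N=2\,|GL(d,\Z/m\Z)|.$
Every $g\in\Gamma_0$ is invertible modulo $m,$ so
$g^N\equiv\mathrm{Id}\pmod m.$ Therefore $g^N$ fixes each point of the
finite group $T[m]=\{r\in T:mr=0\}.$ It follows that for
$F\subset T[m]$ the compact set
\begin{equation*}
X_F=\{x\in\Sigma':x+F\subset\Sigma\}
\end{equation*}
is invariant under all the maps $g^N,$ $g\in\Gamma_0.$

We prove by induction on $|F|$ that $X_F$ is nonempty. For
$F=\emptyset$ it equals $\Sigma'.$ Suppose that $X_F\neq\emptyset,$ let
$r\in T[m],$ and consider
\begin{equation*}
Y=\Sigma-X_F=\{y-x:y\in\Sigma,\ x\in X_F\}.
\end{equation*}
This set is compact and invariant under the maps $g^N.$ It has $0$ as a
limit point, because any point of $X_F$ is a limit point of $\Sigma.$ By
Lemma \ref{zero} we have $r\in Y.$ Thus $x+r\in\Sigma$ for some
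$x\in X_F,$ which means that $X_{F\cup\{r\}}\neq\emptyset.$ This
completes the induction.

Taking $F=T[m],$ we obtain for every sufficiently large prime $m$ a point
$x_m$ with $x_m+T[m]\subset\Sigma.$ Since $T$ is a torus, $T[m]$ is
$\varepsilon_m$-dense in $T$ with $\varepsilon_m\to0.$ Hence any cluster
point $x$ of the sequence $x_m$ satisfies $x+T\subset\Sigma.$
\end{proof}

We can now finish the proof of Theorem \ref{main}. Suppose that
$\Sigma\neq\T^d.$ Choose a continuous function on $\T^d$ which vanishes
on $\Sigma$ and has integral $1,$ and approximate it uniformly within
$1/3$ by a trigonometric polynomial
\begin{equation*}
P(y)=a_0+\sum_{k\in K}a_ke^{2\pi i\langle k,y\rangle},\qquad
K\subset\Z^d\setminus\{0\}\text{ finite}.
\end{equation*}
Then $|a_0|\geq2/3,$ while $|P|\leq1/3$ on $\Sigma.$ By Lemma
\ref{escape} there is $g\in\Gamma$ such that $\langle k,gv\rangle\neq0$
for all $k\in K.$ With $x$ as in Proposition \ref{translate}, we then
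have
\begin{equation*}
a_0=\lim_{R\to\infty}\frac1R\int_0^RP\bigl(gx+p(tgv)\bigr)\,dt.
\end{equation*}
But $gx+p(tgv)\in g(x+T)\subset\Sigma$ for every $t,$ so $|a_0|\leq1/3.$
This contradiction shows that $\Sigma=\T^d.$ \qed

\end{document}
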